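\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=30mm]{geometry}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\inner}[2]{\langle}{\rangle}{#1,#2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Hopf}{Hopf}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Scherk asymptotics by circular means]{Harmonic Maps with Prescribed
Scherk Asymptotics: A Short Proof by Circular Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

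\begin{document}

\begin{abstract}
Let $X$ be a compact Riemann surface and let $D\subset X$ be finite. Under
reflection symmetry assumptions, Li, Liu and Xu constructed a harmonic map
$h:X\setminus D\to\HH^2$ that stays at bounded distance from a given Scherk
map at each puncture. We give a short proof of their theorem, in which one
inequality between circular means replaces the energy comparisons. The proof
uses no symmetry. It applies to every $(X,D)$ and to all Scherk maps, apart
from one degenerate configuration in which $h$ does not exist.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:introduction}

By a theorem of Han, Tam, Treibergs and Wan \cite{HTTW}, for every
nonconstant polynomial $P$ there is a harmonic diffeomorphism from $\C$ onto
the interior of an ideal polygon in $\HH^2$ with Hopf differential
$P\dd z^2$. These are the \emph{Scherk maps}. A nonzero constant $P$ comes
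from a map of $\C$ onto a geodesic, which we count as a \emph{degenerate}
Scherk map.

The same behavior can be prescribed at the punctures of other surfaces. Gupta
\cite{Gupta} did so for harmonic diffeomorphisms onto crowned hyperbolic
surfaces. Gupta and Sau \cite{GuptaSau} treated maps to $\HH^3$ that are
equivariant under a nondegenerate type-preserving framed representation. For
maps to $\HH^2$ with trivial monodromy, Huang \cite{Huang} considered one
puncture and a regular polygon with an even number of sides. Li, Liu and Xu
\cite{LLX} developed his method to allow several punctures and many more
Scherk maps, provided that all the data are symmetric under a reflection.

The purpose of this paper is to give a simpler proof of the main theorem of
\cite{LLX}. Since the proof does not use the reflection, we state the result
without it.

\begin{theorem}[Main theorem]\label{thm:main}
Let $X$ be a compact Riemann surface and let $D=\{p_1,\dots,p_k\}\subset X$,
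$k\geq1$. Let $\eta_i:E_i\to\{|z|>1\}$ be biholomorphic coordinates on
disjoint punctured neighborhoods $E_i$ of the $p_i$, with $\eta_i\to\infty$
at $p_i$. Let $\omega_i:\C\to\HH^2$ be Scherk maps, possibly degenerate, with
Hopf differentials $P_i\dd z^2$. Assume that
\begin{equation}\tag{$*$}\label{eq:star}
\text{if the images $\omega_i(\C)$ are all geodesics with one common
endpoint, then they coincide.}
\end{equation}
Then the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There are a harmonic map $h:X\setminus D\to\HH^2$ and a constant $C$
such that
\begin{equation}\label{eq:asymptotic}
d_{\HH^2}\big(h,\omega_i\circ\eta_i\big)\leq C
\quad\text{near $p_i$, for every $i$.}
\end{equation}
\item If no geodesic contains all the images $\omega_i(\C)$, there is only
one such $h$.
\item For every such $h$, the differential $\Hopf(h)$ is meromorphic on $X$,
with a pole of order $\deg P_i+4$ at $p_i$.
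\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:LLX}
Theorem~\ref{thm:main} contains \cite[Theorem 1.1]{LLX}. That theorem asserts
(i)--(iii) when $D$ is fixed pointwise by an antiholomorphic involution of
$X$, the $\eta_i$ turn this involution into $z\mapsto\bar z$, each $P_i$ is
real of even degree with negative leading coefficient, and the $\omega_i$ are
normalized. For a degenerate $\omega_i$, the normalization makes its image
orthogonal to the real diameter of the disk model \cite[Remark 2.12]{LLX}.
The endpoints of such a geodesic are complex conjugates, so either endpoint
determines it. Hence \eqref{eq:star} holds.
\end{remark}

As in \cite{Huang,LLX}, we solve Dirichlet problems on a compact exhaustion
$\{\Sigma_s\}$ of $X\setminus D$, and the difficulty is to bound the
solutions $h^s$. The proof in \cite{LLX}, the only earlier one we know of,
bounds their energy by means of auxiliary free boundary solutions (parachute
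maps), a barrier, Cheng's gradient estimate and an isoenergy inequality. It
then applies the Courant--Lebesgue lemma. Finally it bounds $h^s$ at one
point, using the reflection and an analysis of the vertices of
$\omega_i(\C)$.

Of these tools we keep only Cheng's estimate, and we argue in two steps.
First, if the $h^s$ are unbounded, the maximum principle forces a subsequence
to converge to a single point $\xi\in\partial_\infty\HH^2$. Second, the
circular means of
\[
d_{\HH^2}(h^s,\omega_i)-d_{\HH^2}(h^s,0),
\]
summed over the ends, do not increase with the radius. These functions
converge to $B_\xi\circ\omega_i$, where $B_\xi$ is the Busemann function. But
$B_\xi\circ\omega_i$ is subharmonic on all of $\C$, and its means do increase
unless $\omega_i$ maps into a geodesic ending at $\xi$.

Several ideas here come from earlier work. That a failure of convergence
should single out a point at infinity is the principle behind the existence
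theorems of Donaldson, Corlette and Labourie
\cite{Donaldson,Corlette,Labourie}. Dividing by a diverging norm is a
standard device for such theorems, as in \cite{Simpson}, and \eqref{eq:star}
plays the role that polystability plays in wild nonabelian Hodge theory
\cite{BiquardBoalch}. Setting Cheng's linear bound against the exponential
shrinking of visual angles is an idea of Benoist and Hulin
\cite{BenoistHulin}. Riestenberg and Smillie \cite{RS} use the growth of
averaged distance functions as an existence criterion; it requires a spectral
gap, which the parabolic surface $X\setminus D$ lacks. We use none of these
existence theorems. Our contribution is the proof of (i). The proofs of (ii)
and (iii) are shortened versions of those in
\cite[Propositions 5.6 and B.2]{LLX}, the first of which adapts
\cite{Sagman}.

\subsection*{Organization of the paper}
Section~\ref{sec:preliminaries} collects standard facts.
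Section~\ref{sec:boundedness} carries out the two steps above, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}. The
pole order is computed in Appendix~\ref{app:pole}.

\section{Preliminaries}\label{sec:preliminaries}

We write $d$ for the distance in $\HH^2$, which has curvature $-1$. Our
default model is the unit disk. Norms and Laplacians on a planar domain are
Euclidean, and on $X$ they refer to a fixed conformal metric.

\subsection{Harmonic maps}\label{subsec:harmonic}
The Hopf differential of a harmonic map $f$ is the holomorphic quadratic
differential $\Hopf(f)=\inner{f_z}{f_z}\dd z^2$, where the metric of $\HH^2$
is extended complex bilinearly. We quote two classical results.

\begin{theorem}[Dirichlet problem, \cite{Hamilton,HKW}]\label{thm:dirichlet}
Let $S$ be a compact Riemann surface with nonempty smooth boundary. Every
smooth map $\partial S\to\HH^2$ extends to a continuous map $S\to\HH^2$ that
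is smooth and harmonic in the interior.
\end{theorem}

\begin{theorem}[Cheng's gradient estimate, \cite{Cheng}]\label{thm:cheng}
If $f$ is a harmonic map from a Euclidean disk $B(z_0,r)$ into a ball of
radius $R$ in $\HH^2$, then $\norm{\dd f(z_0)}\leq C_0R/r$, where $C_0$ is an
absolute constant.
\end{theorem}

By Theorem~\ref{thm:cheng} and interior elliptic estimates, a locally
uniformly bounded sequence of harmonic maps to $\HH^2$ has a subsequence
converging locally uniformly to a harmonic map.

\subsection{Scherk maps}\label{subsec:scherk}
A nondegenerate Scherk map is a harmonic diffeomorphism $\omega$ from $\C$
onto the interior of an ideal polygon, with $\Hopf(\omega)=P\dd z^2$ for a
nonconstant polynomial $P$. A degenerate Scherk map has the form
$\omega(z)=\gamma(2\re(cz))$, where $\gamma$ is a unit speed geodesic and
$c\neq0$; in this case $P=c^2$. We need nothing about Scherk maps beyond
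these definitions.

\subsection{Two subharmonic functions}\label{subsec:auxiliary}
Both lemmas below are well known. The first is the constant curvature case of
a computation of Schoen and Yau \cite{SchoenYau}.

\begin{lemma}\label{lem:distance}
Let $f,g$ be harmonic maps from a Riemann surface to $\HH^2$, and let
$\rho=d(f,g)$. At a point $p$, take a unit speed geodesic $\gamma$ with
$\gamma(0)=f(p)$ and $\gamma(\rho)=g(p)$, and let $N$ be its positive unit
normal field. Define covectors $a,b,\tilde a,\tilde b$ at $p$ by
$\dd f=a\,\gamma'(0)+b\,N$ and
$\dd g=\tilde a\,\gamma'(\rho)+\tilde b\,N$. Then, at $p$,
\begin{equation}\label{eq:cosh}
\Delta\cosh\rho=\cosh\rho\,|a-\tilde a|^2+|b-\tilde b|^2
+(\cosh\rho-1)\big(|b|^2+|\tilde b|^2\big).
\end{equation}
Moreover, $\rho$ is subharmonic.
\end{lemma}

\begin{proof}
Use the hyperboloid model $\inner{x}{x}=-x_0^2+x_1^2+x_2^2=-1$, $x_0>0$, with
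$\gamma(t)=(\cosh t,\sinh t,0)$ and $N=(0,0,1)$. Then
$\cosh\rho=-\inner{f}{g}$, and the harmonic map equation reads
$\Delta f=\norm{\dd f}^2f$. Therefore
\[
\Delta\cosh\rho=\big(\norm{\dd f}^2+\norm{\dd g}^2\big)\cosh\rho
-2\big(a\cdot\tilde a\,\cosh\rho+b\cdot\tilde b\big),
\]
which is \eqref{eq:cosh}. Where $\rho>0$ we have $\dd\rho=\tilde a-a$, so
$\sinh\rho\,\Delta\rho=\Delta\cosh\rho-\cosh\rho\,|\dd\rho|^2\geq0$. Where
$\rho=0$ the sub-mean value inequality is trivial.
\end{proof}

The Busemann function of $\xi\in\partial_\infty\HH^2$ is
\begin{equation}\label{eq:busemann}
B_\xi(x)=\lim_{y\to\xi}\big(d(y,x)-d(y,0)\big)=\log\frac{|x-\xi|^2}{1-|x|^2},
\end{equation}
where $y\to\xi$ in the Euclidean sense.

\begin{lemma}\label{lem:busemann}
Let $f$ be a harmonic map from a connected Riemann surface to $\HH^2$. Then
$\Delta(B_\xi\circ f)\geq0$. Equality holds everywhere if and only if $f$
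maps into a geodesic with endpoint $\xi$.
\end{lemma}

\begin{proof}
Use the upper half-plane model with $\xi=\infty$, and write $f=u+\ii v$. Then
$B_\xi\circ f=-\log v$ up to an additive constant. The harmonic map equation
gives $v\Delta v=|\nabla v|^2-|\nabla u|^2$, so
$\Delta(B_\xi\circ f)=|\nabla u|^2/v^2$.
\end{proof}

We write $M_t(u)$ for the mean of a function $u$ over the circle $\{|z|=t\}$.
If $u$ is smooth near this circle, its outward flux through the circle is
\begin{equation}\label{eq:flux}
\int_{|z|=t}{*}\dd u=2\pi t\,\frac{\dd}{\dd t}M_t(u).
\end{equation}

\section{Boundedness of the Dirichlet solutions}\label{sec:boundedness}

Let $\Sigma=X\setminus D$. We identify $E_i$ with $\{|z|>1\}$ by $\eta_i$,
and write $M^i_t$ for the mean $M_t$ taken in $E_i$. For $r>1$, let
$\Sigma_r$ be the compact surface obtained from $\Sigma$ by deleting
$\{|z|>r\}$ from every $E_i$. For $s>2$, Theorem~\ref{thm:dirichlet} gives a
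harmonic map
\[
h^s:\Sigma_s\to\HH^2,\qquad
h^s=\omega_i\ \text{ on }\{|z|=s\}\subset E_i .
\]
Put
\[
m_s=\max_{\Sigma_2}d(h^s,0),\qquad
c_r=\max_i\max_{|z|\leq r}d(\omega_i(z),0).
\]
The subharmonic function $d(h^s,\omega_i)$ vanishes on $\{|z|=s\}$ and is at
most $m_s+c_2$ on $\{|z|=2\}$. The maximum principle and the triangle
inequality give
\begin{align}
d(h^s,\omega_i)&\leq m_s+c_2
  &&\text{on }\{2\leq|z|\leq s\}\subset E_i,\label{eq:end}\\
d(h^s,0)&\leq m_s+2c_r
  &&\text{on }\Sigma_r,\text{ for }2\leq r\leq s.\label{eq:core}
\end{align}
So we only have to bound $m_s$. The next two propositions show what happens
if this fails.

\begin{proposition}\label{prop:escape}
Suppose that $m_s\to\infty$ along a sequence $s\to\infty$. Then a subsequence
of $h^s$ converges to a constant $\xi\in\partial_\infty\HH^2$, locally
uniformly on $\Sigma$ for the Euclidean metric of the disk.
\end{proposition}

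\begin{proof}
Let $K\subset\Sigma$ be compact. By \eqref{eq:core} and
Theorem~\ref{thm:cheng}, there is a constant $C_K$ with
$\norm{\dd h^s}\leq C_Km_s$ on $K$ for large $s$. The subharmonic functions
$d(h^s,0)/m_s$ are therefore locally uniformly bounded and Lipschitz. A
subsequence converges locally uniformly to a subharmonic function $v$ on
$\Sigma$. We have $v\leq1$ by \eqref{eq:core}, and $\max_{\Sigma_2}v=1$ by
the definition of $m_s$. The strong maximum principle gives $v\equiv1$.

Hence $d(h^s,0)\geq m_s/2$ on $K$ for large $s$ in the subsequence, and on
$K$ the Euclidean norm of $\dd h^s$ is
\[
\frac{1-|h^s|^2}{2}\,\norm{\dd h^s}
=\frac{\norm{\dd h^s}}{1+\cosh d(h^s,0)}
\leq\frac{C_Km_s}{1+\cosh(m_s/2)}\longrightarrow0 .
\]
Since $\Sigma$ is connected, a further subsequence converges locally
uniformly to a constant $\xi$ in the closed disk. As $d(h^s,0)\to\infty$, we
have $|\xi|=1$.
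\end{proof}

\begin{proposition}\label{prop:means}
In the situation of Proposition~\ref{prop:escape}, every $\omega_i$ maps into
a geodesic with endpoint $\xi$.
\end{proposition}

\begin{proof}
Fix $r>2$. Take $s>r$ in the subsequence, so large that $h^s\neq0$ on
$\Sigma_r$.

Averaging $d(h^s,\omega_i)$ over the rotations of $z$ gives a nonnegative
radial subharmonic function that vanishes on $\{|z|=s\}$. By the maximum
principle on $\{2\leq|z|\leq s\}$,
\begin{equation}\label{eq:down}
M^i_r\big(d(h^s,\omega_i)\big)\leq M^i_2\big(d(h^s,\omega_i)\big).
\end{equation}
On the other hand, $d(h^s,0)$ is smooth and subharmonic on all of $\Sigma_r$.
Its total flux through $\partial\Sigma_t$ is thus nonnegative for
$2\leq t\leq r$, and \eqref{eq:flux} gives
\begin{equation}\label{eq:up}
\sum_iM^i_r\big(d(h^s,0)\big)\geq\sum_iM^i_2\big(d(h^s,0)\big).
\end{equation}

Sum \eqref{eq:down} over $i$, subtract \eqref{eq:up}, and let $s\to\infty$.
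The difference $d(h^s,\omega_i)-d(h^s,0)$ is bounded in absolute value by
$d(\omega_i,0)$, and it tends to $B_\xi\circ\omega_i$ by \eqref{eq:busemann}.
By dominated convergence,
\[
0\geq\sum_i\Big(M_r(B_\xi\circ\omega_i)-M_2(B_\xi\circ\omega_i)\Big)
=\sum_i\int_2^r\bigg(\int_{|z|<t}\Delta(B_\xi\circ\omega_i)\bigg)
\frac{\dd t}{2\pi t}.
\]
The equality follows from \eqref{eq:flux} and Green's formula on the disk
$\{|z|<t\}$, which applies because $\omega_i$ is defined on all of $\C$. By
Lemma~\ref{lem:busemann}, each $\Delta(B_\xi\circ\omega_i)$ is nonnegative,
so it vanishes on $\{|z|<r\}$. Since $r$ is arbitrary, the equality case of
that lemma applies.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

When all the images lie in one geodesic, the problem is linear and is solved
by the following classical construction.

\begin{lemma}\label{lem:linear}
Given harmonic functions $u_1,\dots,u_k:\C\to\R$, there is a harmonic
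function $w:\Sigma\to\R$ such that $w-u_i$ is bounded near $p_i$ for every
$i$.
\end{lemma}

\begin{proof}
Choose a smooth function $u$ on $\Sigma$ that equals $u_i$ on
$\{|z|\geq2\}\subset E_i$ for every $i$. Then $\Delta u$ is supported in
$\Sigma_2$. Its integral is the sum of the fluxes of the $u_i$ through
$\{|z|=2\}$, each of which is zero. Hence $\Delta v=\Delta u$ has a smooth
solution $v$ on the closed surface $X$. Take $w=u-v$.
\end{proof}

\begin{proposition}\label{prop:unique}
If $f,g:\Sigma\to\HH^2$ are distinct harmonic maps at bounded distance from
each other, then $f$ maps into a geodesic.
\end{proposition}

\begin{proof}
The bounded subharmonic function $\rho=d(f,g)$ extends subharmonically to
$X$, so it is a positive constant. By \eqref{eq:cosh}, $b=\tilde b=0$
everywhere. In the hyperboloid model, the normal $N$ of
Lemma~\ref{lem:distance} is a unit vector orthogonal to $f$ and $g$, and it
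depends smoothly on the point of $\Sigma$. We have
\[
\inner{\dd N}{N}=0,\qquad \inner{\dd N}{f}=-b=0,\qquad
\inner{\dd N}{g}=-\tilde b=0.
\]
Since $f,g,N$ form a basis, $N$ is constant. So $f$ maps into the geodesic
$N^\perp\cap\HH^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Suppose first that all the images lie in one unit speed geodesic
$\gamma$. Then $\omega_i=\gamma\circ u_i$ with $u_i$ harmonic, and we take
$h=\gamma\circ w$ with $w$ from Lemma~\ref{lem:linear}.

Otherwise, by \eqref{eq:star}, there is no $\xi$ such that every $\omega_i$
maps into a geodesic with endpoint $\xi$. By Propositions~\ref{prop:escape}
and~\ref{prop:means}, the sequence $m_3,m_4,\dots$ is bounded. By
\eqref{eq:core}, the maps $h^3,h^4,\dots$ are locally uniformly bounded, so a
subsequence converges to a harmonic map $h:\Sigma\to\HH^2$. Passing to the
limit in \eqref{eq:end} gives \eqref{eq:asymptotic}.

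(ii) Two distinct solutions are at bounded distance on $\Sigma$. By
Proposition~\ref{prop:unique}, one of them maps into a geodesic $\ell$. By
\eqref{eq:asymptotic}, each $\omega_i(\C)$ lies in a bounded neighborhood of
$\ell$, so all its ideal vertices are endpoints of $\ell$. This forces
$\omega_i(\C)=\ell$ for every $i$.

(iii) Apply Proposition~\ref{prop:pole} on each $E_i$.
\end{proof}

\begin{remark}\label{rem:sharp}
Condition \eqref{eq:star} is necessary for (i). Suppose that the images are
geodesics with a common endpoint $\xi$, and that $h$ exists. The functions
$u_i=B_\xi\circ\omega_i$ are harmonic; let $w$ be given by
Lemma~\ref{lem:linear}. Since $B_\xi$ is $1$-Lipschitz, the subharmonic
function $B_\xi\circ h-w$ is bounded on $\Sigma$, hence constant. By
Lemma~\ref{lem:busemann}, $h$ maps into a geodesic. As in the proof of (ii),
every $\omega_i(\C)$ equals this geodesic.
\end{remark}

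\appendix

\section{The order of the poles}\label{app:pole}

Following \cite[Appendix B]{LLX}, we compare the differentials of $h$ and
$\omega$ in $L^2$.

\begin{proposition}\label{prop:pole}
Let $\omega$ be a Scherk map with $\Hopf(\omega)=P\dd z^2$ and
$\deg P=n\geq0$. Let $h:\{|z|>1\}\to\HH^2$ be harmonic, with
$\Hopf(h)=Q\dd z^2$, and suppose that $\rho=d(h,\omega)$ is bounded near
$\infty$. Then $Q-P=o(|z|^{n/2-1})$. In particular, $\Hopf(h)$ has a pole of
order $n+4$ at $\infty$.
\end{proposition}

\begin{proof}
Put $\varepsilon=(\Delta\cosh\rho)^{1/2}$. Written in the frames
$(\gamma',N)$ of Lemma~\ref{lem:distance}, $\dd h$ and $\dd\omega$ differ by
at most $\varepsilon$ in norm, by \eqref{eq:cosh}. Computing in these frames,
\begin{equation}\label{eq:hopf}
|Q-P|=\big|\inner{h_z-\omega_z}{h_z+\omega_z}\big|
\leq\varepsilon\big(\varepsilon+2\norm{\dd\omega}\big).
\end{equation}

The flux $F(t)=2\pi t\frac{\dd}{\dd t}M_t(\cosh\rho)$ satisfies
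$F(t)-F(2)=\int_{2<|z|<t}\varepsilon^2$, so it is nondecreasing. It is never
positive, since otherwise $M_t(\cosh\rho)$ would be unbounded as
$t\to\infty$. Hence $\int_{|z|>2}\varepsilon^2\leq-F(2)<\infty$.

The singular values $\lambda_1\geq\lambda_2$ of $\dd\omega$ satisfy
$\lambda_1^2-\lambda_2^2=4|P|$, so
$\norm{\dd\omega}^2\leq4|P|+2\lambda_1\lambda_2$. The integral of
$\lambda_1\lambda_2$ over $\C$ is the area of an ideal polygon, or zero in
the degenerate case. Thus $\int_{|z|<2R}\norm{\dd\omega}^2=O(R^{n+2})$.

Now \eqref{eq:hopf} and the Cauchy--Schwarz inequality give
\[
\int_{R<|z|<2R}|Q-P|=o\big(R^{n/2+1}\big).
\]
For $|z|=3R/2$, apply the mean value property of the holomorphic function
$Q-P$ on the disk $B(z,R/2)$. This gives $Q-P=o(|z|^{n/2-1})$, so $Q/P\to1$
at $\infty$. Finally, $\dd z^2=\zeta^{-4}\dd\zeta^2$ for $\zeta=1/z$, so the
pole has order $n+4$.
\end{proof}

\begin{thebibliography}{HTTW95}

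\bibitem[BB04]{BiquardBoalch}
O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves},
Compos. Math. \textbf{140} (2004), 179--204.

\bibitem[BH17]{BenoistHulin}
Y.~Benoist and D.~Hulin, \emph{Harmonic quasi-isometric maps between rank one
symmetric spaces}, Ann. of Math. (2) \textbf{185} (2017), 895--917.

\bibitem[Che80]{Cheng}
S.~Y. Cheng, \emph{Liouville theorem for harmonic maps}, Geometry of the
Laplace operator, Proc. Sympos. Pure Math., vol.~36, Amer. Math. Soc., 1980,
pp.~147--151.

\bibitem[Cor88]{Corlette}
K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential
Geom. \textbf{28} (1988), 361--382.

\bibitem[Don87]{Donaldson}
S.~K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations},
Proc. London Math. Soc. (3) \textbf{55} (1987), 127--131.

\bibitem[GS25]{GuptaSau}
S.~Gupta and G.~Sau, \emph{Harmonic maps and framed
$\mathrm{PSL}_2(\mathbb{C})$-representations}, arXiv:2508.10335, 2025.

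\bibitem[Gup21]{Gupta}
S.~Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal.
\textbf{13} (2021); arXiv:1708.04780.

\bibitem[Ham75]{Hamilton}
R.~S. Hamilton, \emph{Harmonic maps of manifolds with boundary}, Lecture
Notes in Math., vol.~471, Springer, 1975.

\bibitem[HKW77]{HKW}
S.~Hildebrandt, H.~Kaul, and K.-O. Widman, \emph{An existence theorem for
harmonic mappings of Riemannian manifolds}, Acta Math. \textbf{138} (1977),
1--16.

\bibitem[HTTW95]{HTTW}
Z.-C. Han, L.-F. Tam, A.~Treibergs, and T.~Wan, \emph{Harmonic maps from the
complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom.
\textbf{3} (1995), 85--114.

\bibitem[Hua16]{Huang}
A.~C. Huang, \emph{Harmonic maps of punctured surfaces to the hyperbolic
plane}, arXiv:1605.07715, 2016.

\bibitem[Lab91]{Labourie}
F.~Labourie, \emph{Existence d'applications harmoniques tordues \`a valeurs
dans les vari\'et\'es \`a courbure n\'egative}, Proc. Amer. Math. Soc.
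\textbf{111} (1991), 877--882.

\bibitem[LLX26]{LLX}
Q.~Li, J.~Liu, and Y.~Xu, \emph{Harmonic maps from punctured Riemann surfaces
to the hyperbolic plane with prescribed Scherk asymptotics},
arXiv:2609.18297, 2026.

\bibitem[RS25]{RS}
J.~M. Riestenberg and P.~Smillie, \emph{Harmonic maps to Hadamard spaces and
a universal higher Teichm\"uller space}, arXiv:2511.11469, 2025.

\bibitem[Sag23]{Sagman}
N.~Sagman, \emph{Infinite energy equivariant harmonic maps, domination, and
anti-de Sitter $3$-manifolds}, J. Differential Geom. \textbf{124} (2023);
arXiv:1911.06937.

\bibitem[Sim88]{Simpson}
C.~T. Simpson, \emph{Constructing variations of Hodge structure using
Yang--Mills theory and applications to uniformization}, J. Amer. Math. Soc.
\textbf{1} (1988), 867--918.

\bibitem[SY79]{SchoenYau}
R.~Schoen and S.-T. Yau, \emph{Compact group actions and the topology of
manifolds with nonpositive curvature}, Topology \textbf{18} (1979), 361--380.

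\end{thebibliography}

\end{document}
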